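\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{korr}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbb{I}\left(#1\right)}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vp}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\QED}{\hfill$\Box$}
\newcommand{\pf}[1]{\medskip\noindent\textsc{Proof of #1.}}

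\begin{document}
\title{Asymptotic Expansions for the Law of Sojourn Times of Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: We expand to all orders the law of the time that a non-differentiable Gaussian process spends above a high level $u$. The process is locally stationary or has a unique point of maximal variance, and in the second case it may also be observed on a grid. When the variance decays no faster than the correlation, the expansion holds in total variation, and with relative error for scaled sojourns as long as a small power of $u$. In the remaining regime it holds for each sojourn length. As a consequence, Berman's function is infinitely differentiable.

\section{Introduction}
Consider a centered Gaussian process $X$ with continuous paths, variance function $\sigma^2$ and correlation function $\rho$. For a level $u$ and a scaling $v=v(u)$, the scaled sojourn time in a set $I$ and its version on a grid are
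$$L^*_{0,u}(I)=v\int_I\ind{X(t)>u}dt,\qquad L^*_{\eta,u}(I)=\eta\sum_{t\in I\cap(\eta/v)\Z}\ind{X(t)>u},\quad\eta>0 .$$
Berman \cite{Ber} found the leading term of $\pk{L^*_{0,u}>x}$ for stationary and locally stationary $X$. The case $x=0$ belongs to the theory of Pickands and Piterbarg \cite{Pic,Pit}. D\c{e}bicki, Hashorva, Peng and Michna \cite{DHPM} obtained the leading term on grids, and for processes with a unique point of maximal variance. Their limits involve the functions
\begin{align*}
\mathcal B^\eta_\alpha(x)&=\lim_{S\to\infty}\frac1S\int_\R\pk{\int_0^S\ind{W_\alpha(s)+z>0}\mu_\eta(ds)>x}e^{-z}dz,\\
\mathcal P^{b,\eta}_\alpha(x)&=\int_\R\pk{\int_\R\ind{W_\alpha(s)-b|s|^\alpha+z>0}\mu_\eta(ds)>x}e^{-z}dz .
\end{align*}
Here $W_\alpha(s)=\sqrt2B_\alpha(s)-|s|^\alpha$, where $B_\alpha$ is fractional Brownian motion with Hurst index $\alpha/2$. Further, $\mu_0$ is Lebesgue measure and $\mu_\eta$ is $\eta$ times the counting measure on $\eta\Z$. We take all tail functions right-continuous.

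The later work known to us on non-differentiable processes also concerns the leading term. It covers random fields and the continuity of the limits \cite{DHLM,DHM}, locally self-similar processes \cite{Nov}, and vector-valued processes \cite{ISN}. Second-order results on the size of high excursions exist for smooth fields \cite{CHS}, where Rice's formula \cite{AW} is available. For $\alpha<2$ the double-sum method rests on weak convergence and produces no correction terms. One cannot simply expand a likelihood ratio either, because the rescaled process and its limit may have mutually singular laws.

This paper supplies all the correction terms. It also yields the following property of the limits, for which we know only of continuity results at general $\alpha$.

\begin{theo}\label{T1}
For $\alpha\in(0,2)$ and $b>0$, the functions $\mathcal B^0_\alpha$ and $\mathcal P^{b,0}_\alpha$ are infinitely differentiable on $(0,\infty)$.
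\end{theo}

Our main result is Theorem \ref{T3}. Under smooth versions of the assumptions of \cite[Theorem 3.1]{DHPM}, it extends each of the three cases of that theorem to a complete expansion, for all $\alpha\in(0,2)$, $\beta>0$ and $\eta\ge0$. For $\alpha\le\beta$ the whole law is expanded in total variation, and $x$ may grow like a power of $u$. Theorem \ref{T2} does the same for locally stationary processes in continuous time.

The main tool is Theorem \ref{T5}, which says that sojourn probabilities are smooth functions of the mean and the covariance. To prove it we estimate such a probability, with bias $e^{-n}$, from polynomially many (in $n$) adaptively chosen values of the path. If the path is rarely close to the level, bisection computes the sojourn time. If it is often close, the conditional law of the sojourn time is smooth, and random sampling suffices. Adaptive bisection has been used to compute maxima and passage times \cite{CHH,GVM,WW}. The principle that few queries force low degree is familiar for Boolean functions \cite{SS}, and our sampling step uses the Poisson estimator \cite{BPRF}. For derivatives of supremum functionals in the Hurst index at $1/2$, see \cite{BDR}.

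Sections 2 and 3 state the results for locally stationary and for non-stationary processes. Section 4 contains their proofs. Theorem \ref{T5} and two lemmas are proved in Section 5.

\section{Sojourns of Locally Stationary Gaussian Processes}
From now on $0<\alpha<2$, and $\Psi$ is the standard normal survival function. For a finite, possibly empty, vector $\ba$ of positive numbers we write $|t|^\ba=(|t|^{a_1},|t|^{a_2},\dots)$. By $\langle\cdots\rangle$ we denote the set of non-negative integer combinations of the listed numbers and vector entries. For a signed measure $M$, let $\|M\|_x$ be its total variation on $(x,\infty)$.

\begin{de}\label{D}
A family $M_u$ of measures on $(0,\infty)$ has a \emph{complete expansion} with exponents $\cK$ and leading tail $\cC$ if the following holds. There are $C_0>0$ and finite signed measures $M^{(\kappa)},\widetilde M^{(\kappa)}$, $\kappa\in\cK$, with $M^{(0)}(x,\infty)=\cC(x)$ and $\widetilde M^{(0)}=0$, such that for every $N>0$
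\begin{equation}\label{exp}
\Bigl\|M_u-\sum_{\kappa\le N}\bigl(M^{(\kappa)}+\widetilde M^{(\kappa)}\ln u\bigr)u^{-\kappa}\Bigr\|_x\le C_N\Bigl(\frac{(1+x)^{C_0}}{u}\Bigr)^N\cC(x)
\end{equation}
for all $x\ge0$ and $u\ge C_0(1+x)^{C_0}$. The expansion is \emph{smooth} if all these measures have $C^\infty$ densities on $(0,\infty)$.
\end{de}

Let $X(t)$, $t\in[0,T]$, have unit variance and $\rho(s,t)<1$ for $s\ne t$. Assume that near the diagonal
\begin{equation}\label{rho}
1-\rho(s,t)=|t-s|^\alpha A(s,t,|t-s|^\ba),
\end{equation}
where $A$ is $C^\infty$ in a neighbourhood of $\{(t,t,0):t\in[0,T]\}$ and $A_0(t):=A(t,t,0)>0$. We may take $A$ symmetric in $s,t$.

\begin{theo}\label{T2}
Let $v=u^{2/\alpha}$. The measures $M_u(B)=\pk{L^*_{0,u}[0,T]\in B}/(v\Psi(u))$ have a smooth complete expansion without logarithms, with
$$\cK=\langle2,\,2/\alpha,\,2\ba/\alpha\rangle,\qquad\cC(x)=\int_0^TA_0(t)^{1/\alpha}\mathcal B^0_\alpha\bigl(A_0(t)^{1/\alpha}x\bigr)dt .$$
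\end{theo}

\begin{remark}
i) With $x=0$, \eqref{exp} is an expansion in total variation on $(0,\infty)$. If it is smooth, it gives a local limit theorem for intervals as short as any negative power of $u$.\\
ii) With $N$ small, \eqref{exp} shows that $M_u(x,\infty)/\cC(x)\to1$ uniformly in $0\le x\le u^c$, for any $c<1/C_0$.
\end{remark}

\section{Sojourns of Non-Stationary Gaussian Processes}
Let $X$ be defined on $[-T,T]$. We assume the following.
\begin{itemize}
\item[\bf A0:] $\sigma$ attains its maximum only at $0$, and $\sigma(0)=1$.
\item[\bf A1:] \eqref{rho} holds near $(0,0)$, where $A$ is $C^\infty$ near the origin and $A(0)=1$.
\item[\bf A2:] $1/\sigma(t)-1=b|t|^\beta G(t,|t|^\bc)$ near $0$, where $b,\beta>0$, $\bc$ is a finite vector of positive numbers, $G$ is $C^\infty$ near the origin and $G(0)=1$.
\end{itemize}
In \cite{DHPM} only the leading behaviour in {\bf A1} and {\bf A2} is prescribed, so some further assumption is needed before one can speak of correction terms. Condition {\bf A1} holds for the correlations $e^{-|t|^\alpha}$ and $(1+|t|^\alpha)^{-1}$. After an affine change of time it also holds, with $\ba=(2-\alpha)$, for fractional Brownian motion away from the origin and for its bridge.

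Put $v=u^{2/\min(\alpha,\beta)}$ and $L^*=L^*_{\eta,u}[-T,T]$. As in \cite{DHPM}, let $\mathcal T^{b,0}_\beta(x)=e^{-b(x/2)^\beta}$. For $\eta>0$ let $\mathcal T^{b,\eta}_\beta(x)=e^{-b(k\eta)^\beta}$ when $(2k-1)\eta\le x<(2k+1)\eta$, $k=0,1,\dots$ Write $a_*$ and $c_*$ for the least entries of $\ba$ and $\bc$, with $\min\emptyset=\infty$.

\begin{theo}\label{T3}
Assume {\bf A0--A2}, and let $\alpha\in(0,2)$ and $\eta\ge0$.

\noindent i) Let $\alpha<\beta$ and $\delta=2/\alpha-2/\beta$. Then $M_u(B)=\pk{L^*\in B}/(u^\delta\Psi(u))$ has a complete expansion, smooth if $\eta=0$, with
$$\cK=\langle2,\,2/\beta,\,\delta,\,\beta\delta,\,2\ba/\alpha,\,2\bc/\alpha,\,2\bc/\beta\rangle,\qquad\cC=2b^{-1/\beta}\Gamma(1+1/\beta)\mathcal B^\eta_\alpha .$$
Moreover $\|M_u-M^{(0)}\|_0=O(u^{-\kappa_*})$, where
$$\kappa_*=\min\{2,\ 2a_*/\alpha,\ 2c_*/\beta,\ 4/\beta,\ 2\delta,\ (1+\beta)\delta\}.$$

\noindent ii) Let $\alpha=\beta$. Then $M_u(B)=\pk{L^*\in B}/\Psi(u)$ has a complete expansion without logarithms, smooth if $\eta=0$, with $\cK=\langle2,2/\alpha,2\ba/\alpha,2\bc/\alpha\rangle$ and $\cC=\mathcal P^{b,\eta}_\alpha$. Moreover $\|M_u-M^{(0)}\|_0=O(u^{-\kappa_*})$, where $\kappa_*=\min\{2,2a_*/\alpha,2c_*/\alpha\}$.

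\noindent iii) Let $\alpha>\beta$. There is a set $\cK=\langle\kappa_1,\dots,\kappa_m\rangle$, with $\kappa_i>0$ depending only on $\alpha,\beta,\ba,\bc$, such that for all $x\ge0$ and $N>0$
$$\pk{L^*>x}=\Psi(u)\Bigl(\mathcal T^{b,\eta}_\beta(x)+\sum_{\kappa\in\cK,\ 0<\kappa\le N}C_\kappa(x)u^{-\kappa}+O(u^{-N})\Bigr).$$
For $\eta=0$ this is uniform on compact subsets of $(0,\infty)$, and the $C_\kappa$ are continuous there.
\end{theo}

The generators in iii) are listed in the proof. In the following range the first correction is explicit.

\begin{korr}\label{K}
If $\eta=0$ and $\beta<\alpha<\beta+\min(\beta,c_*)$, then for $x>0$
$$\frac{\pk{L^*>x}}{\Psi(u)}=e^{-b(x/2)^\beta}\Bigl[1+\Bigl(\frac{2^{\beta-2}(\alpha-\beta+1)}{b\beta}x^{\alpha-\beta}-\frac{x^\alpha}4+o(1)\Bigr)u^{2-2\alpha/\beta}\Bigr].$$
\end{korr}

\begin{remark}
The differentiable case $\alpha=2$ is not treated here. We do not determine the best $C_0$ in \eqref{exp}, nor whether the coefficient of $u^{-\kappa_*}$ is non-zero for a given process.
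\end{remark}

\section{Proofs}
Let $H=\alpha/2$, $\bar X=X/\sigma$, $\theta=1/\sigma-1$ and $\psi_u=e^{-u^2/2}/(\sqrt{2\pi}u)$. Recall that $\psi_u/\Psi(u)$ has an asymptotic expansion in powers of $u^{-2}$. The constants $c,C$ may change from line to line. They do not depend on the level, on $x$ (except in case iii)), or on the order $k$ of a derivative.

We fix a large $U$ and let $u\in[U,5U]$. A function of $u$ is \emph{approximable on scale $\Pi$} if, for every $N$, it lies within $C_NU^{-N}\Pi$ of a linear combination of $u^{-\kappa}$ and $u^{-\kappa}\ln u$ with $\kappa\in\cK$, $\kappa\le N'$. Here $N'$ depends on $N$ but not on $U$ or $x$. The coefficients may depend on anything except $u$. Lemma \ref{LC} turns this property into an expansion.

We use Piterbarg's inequality \cite[Theorem 8.1]{Pit} in the following form. If a centered Gaussian field $Z$ on a bounded subset of $\R^2$ is H\"older in mean square and has variance at most $1-r$, $0\le r\le1/2$, then
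\begin{equation}\label{pit}
\pk{\sup Z>u}\le Cu^C\psi_ue^{-ru^2/2}.
\end{equation}
(Apply the Dudley and Borell--TIS inequalities on squares of side $u^{-C}$.) Under {\bf A0--A2}, this and the Borell--TIS inequality give, for small $r$,
\begin{equation}\label{far}
\pk{\sup_{|t|\ge r}X(t)>u}\le Cu^C\psi_ue^{-cu^2r^\beta}.
\end{equation}

\pf{Theorem \ref{T1}}
Apply Theorem \ref{T3} i) and ii) to $Y(t)/(1+b|t|^\beta)$, where $Y$ is stationary with covariance $e^{-|t|^\alpha}$. \QED

\pf{Theorem \ref{T2}}
Put $F_u(x)=M_u(x,\infty)$ and $S_0=U^{c_1}$, where $c_1>0$ is small. Take $C_0$ so large that $U\ge C_0(1+x)^{C_0}$ implies $1+x\le S_0^{1/2}$ and that $U$ is large, and consider only such $U$. Let $S\in[S_0,2S_0]$ be independent of $u$, and let $w=S/v$. Quantities of order $U^Ce^{-cS_0^\alpha}$ are called negligible.

\emph{Step 1: reduction to windows.} Apply \eqref{pit} to $(X(s)+X(t))/2$. It shows that $X$ exceeds $u$ at two points at distance at least $w$ with probability $\psi_u$ times a negligible quantity. Partition $\R$ into consecutive half-open intervals $J_k$ of length $w$. Outside the event just described, all exceedances lie in two adjacent $J_k$. Hence for $B\subset(0,\infty)$
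\begin{equation}\label{id}
\ind{L^*\in B}=\sum_k\bigl[\ind{L^*(J_{k-1}\cup J_k)\in B}-\ind{L^*(J_k)\in B}\bigr].
\end{equation}
Here $L^*$ is the total sojourn and all intervals are intersected with $[0,T]$. The sum has $O(v)$ non-trivial terms. Averaging over the position of the partition gives
\begin{equation}\label{av}
F_u(x')\approx\frac1{S\Psi(u)}\int_{-w}^{T+w}\bigl[\pk{L^*[\tau-w,\tau+w)>x'}-\pk{L^*[\tau,\tau+w)>x'}\bigr]d\tau,
\end{equation}
with an error whose total variation in $x'\geq0$ is negligible.

\emph{Step 2: Taylor expansion.} We use the function $\Phi$ of Lemma \ref{LW}. Call $(S^H,\tau,0,0)$ the base point. Let $\Pi$ be the supremum of $\Phi_{[-1,1],x}$ at base points, over $\tau\in[0,T]$ and $S\in[S_0,4S_0]$. The actual argument of $\Phi$ is within $U^{-c}$ of a base point, where $c$ does not depend on $c_1$. We choose $c_1$ so small that each order in Taylor's formula gains a factor $U^{-c/2}$ in \eqref{dphi}. By Gronwall's inequality, $\Phi+e^{-S_0^\alpha}$ changes by at most a factor $2$ over distances $S_0^{-C}$.

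Condition on $u(\bar X(\tau)-u)\in[z,z+1]$ with $z=C(1+x)^\alpha$. Then $X>u$ on $[\tau,\tau+(1+x+\eta)/v]$ with conditional probability at least $1/2$, by Markov's inequality for the supremum of the residual. So $\Pi\ge e^{-C(1+x)^\alpha}$, and negligible quantities are $O(U^{-N}\Pi)$ for every $N$.

Let $x'\ge x$. For $\tau\in[w,T-w]$, expand the integrand of \eqref{av} in $\bw=(w,w^\alpha,w^\ba)$. The coefficients are smooth in $\tau$, so their integrals over $[w,T-w]$ expand in powers of $w$. For $\tau=ws$ with $|s|<1$, both intervals have the form $2wI$, where $I\subset[0,1]$ depends only on $s$. There we use Lemma \ref{LW} at the point $0$, with $2S$ in place of $S$. The other endpoint is treated in the same way. Thus $F_u(x')$ is approximable on scale $\Pi$, uniformly in $x'\ge x$. The term of order zero gives $|F_u(x)-F_U(x)|\le CU^{-c}\Pi$.

At most three of the events $\{L^*(J_{k-1}\cup J_k)>x\}$ in \eqref{id} occur, and each implies $L^*>x$. Together with the Gronwall bound in $\tau$, this gives $F_u(x)\ge S_0^{-C}\Pi$. Hence $F_u(x)/F_U(x)=1+O(U^{-c})$ if $c_1$ is small. Multiplying over dyadic $U$, we see that $F_u(x)$ has a limit $\cC(x)$, that $F_u(x)\asymp\cC(x)$, and that
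\begin{equation}\label{star}
F_u(x')\text{ is approximable on scale }\cC(x),\text{ uniformly in }x'\ge x .
\end{equation}

\emph{Step 3: total variation.} On the right of \eqref{av}, replace each probability by its main term from Lemma \ref{LW}. The result has the form $\phi(S,x'/S)$. By \eqref{dphi}, the $k$th derivative of $\phi$ in its first argument is $O(U^{C(k+1)}\cC(x))$ at such points with $x'\ge x$. Take a smooth $\varpi\ge0$ supported in $(1,2)$ with $\int\varpi(s)ds/s=1$, and put
$$\bar F_u(x')=\int\varpi\Bigl(\frac S{S_0}\Bigr)\phi\Bigl(S,\frac{x'}S\Bigr)\frac{dS}S=\int\varpi\Bigl(\frac{x'}{yS_0}\Bigr)\phi\Bigl(\frac{x'}y,y\Bigr)\frac{dy}y .$$
Then $F_u-\bar F_u$ has negligible total variation. The second formula shows that $\bar F_u$ is smooth, with
\begin{equation}\label{barF}
|x'^k\bar F_u^{(k)}(x')|\le C_kU^{C(k+1)}\cC(x),\qquad x'>x .
\end{equation}

Fix $N$. Let $h$ be a large negative power of $U$, and let $x_1=\max(x,h^{1/4})$. Cut $(x_1,x_1+10S_0]$ into bins of length about $h$. Let $M_u^h$ spread the $M_u$-mass of each bin uniformly over that bin. There are polynomially many bins, so by \eqref{star} $M_u^h$ is approximable on scale $\cC(x)$ in the norm $\|\cdot\|_x$. By \eqref{barF} with $k=2$, the total variation of $M_u-M_u^h$ on the bins is $O(U^Ch^{1/2}\cC(x))$. The mass to the right of the bins is negligible.

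If $x<h^{1/4}$, then $\cC(x)\asymp1$ and we must also bound $M_u(0,h^{1/4}]$. Outside an event of probability $e^{-cU^4}$ we have $|X(s)-X(t)|\le U^2|s-t|^{H/2}$ for all $s,t$. Then $0<L^*\le h^{1/4}$ forces $u<\sup X\le u+U^2h^{H/8}$. The approximants of $F_u(0)$ in \eqref{star} are bounded and lie in a fixed finite-dimensional space, so they are Lipschitz in $u$. Hence $M_u(0,h^{1/4}]\le C(U^3h^{H/8}+U^{-N})$ for $u\le4U$.

Therefore $M_u$ is approximable on $[U,4U]$, on scale $\cC(x)$, in the norm $\|\cdot\|_x$. Lemma \ref{LC} gives \eqref{exp}. By uniqueness of asymptotic expansions, the coefficients for $x>0$ are restrictions of those for $x=0$. The limit $\cC$ is the tail of a measure, so it is right-continuous. It is therefore identified by \cite[Theorem 2.1]{DHPM}, which gives the limit at continuity points, and by self-similarity.

\emph{Step 4: smoothness.} Let $f$ be the tail function of a coefficient with exponent $\kappa$, and let $N$ be large. Evaluate \eqref{exp} at finitely many suitable multiples $u_i\in[U,4U]$ of $U$ and solve for $f$. This gives $f=f_U+O(U^{\kappa+1-N})$, where $f_U$ is a linear combination of the $\bar F_{u_i}$ with coefficients $O(U^{\kappa+1})$. On a compact subinterval of $(0,\infty)$, \eqref{barF} bounds $\|f_U\|_{C^{k+1}}$ by $O(U^{\kappa+1+C(k+2)})$. Interpolation between $C^0$ and $C^{k+1}$ gives $\|f_{2U}-f_U\|_{C^k}=O(1/U)$ once $N$ is large in terms of $k$. So $f\in C^k$ for every $k$. \QED

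\pf{Theorem \ref{T3}}
In i) and ii) we keep the notation of the last proof, with base point at $\tau=0$, and we take $S\in\eta\Z$ if $\eta>0$. It suffices to prove \eqref{star}. For $\eta=0$, Steps 3 and 4 then apply as before, because the arguments of $\Phi$ below depend smoothly on $S$, with polynomial bounds. For $\eta>0$ the bins are the points of $\eta\Z$ and no averaging is needed. The leading tails are identified by \cite[Theorem 3.1]{DHPM}.

\underline{Ad i)} Put $J_k=[kw,(k+1)w)$, $\vp=bu^2w^\beta=bS^\beta u^{-\beta\delta}$ and
$$g(k)=u^2\theta(kw)=\vp|k|^\beta G(kw,|kw|^\bc),\qquad k\in\R .$$
Choose $k_1=k_1(U)$ with $\vp k_1^\beta\asymp S_0^\alpha$. By \eqref{far} we may keep only the $J_k$ with $|k|\le k_1$, and Step 1 gives \eqref{id}. By Lemma \ref{LW}, up to a negligible error the $k$th term has expectation $\psi_u$ times
$$\frac{e^{-g(k)-u^{-2}g(k)^2/2}}{1+u^{-2}g(k)}\,\bigl(\Phi_{[-1,1),x'}-\Phi_{[0,1),x'}\bigr)\Bigl(S^H(1+u^{-2}g(k)),\,kw,\,\bw,\,d_k\Bigr),$$
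where $d_k(t)=S^{-H}(g(k+t)-g(k))$. We have $\|d_k\|\le C\vp(1+|k|)^{\beta-1}$, by (F2) of Section 5 for $|k|\le2$ and by (F1) otherwise. Hence $kw$, $\bw$, $d_k$, $u^{-2}g(k)$, $u^{-2}g(k)^2$ and $g(k)-\vp|k|^\beta$ are all $O(U^{-c})$.

The term of order zero involves $\sum_ke^{-\vp|k|^\beta}=2\Gamma(1+1/\beta)\vp^{-1/\beta}+O(1)$. As in Step 2, this gives $F_u(x)\asymp\Pi/S_0$ and $F_u(x)\asymp\cC(x)$.

Now factor out $e^{-\vp|k|^\beta}$, expand in the small quantities just listed, and expand $G$ as well. Up to $O(U^{-N}\Pi)$, $\pk{L^*>x'}/\psi_u$ is a finite sum of terms
\begin{equation}\label{terms}
u^{-\kappa'}\vp^iw^\lambda\sum_{k\in\Z}q_ke^{-\vp|k|^\beta},\qquad\kappa'\in\langle2,2/\alpha,2\ba/\alpha\rangle,\quad\lambda=l+\lambda',\quad\lambda'\in\langle\bc\rangle .
\end{equation}
Here $i,l\ge0$ are integers and $q_k$ does not depend on $u$. Extending the sum to $|k|>k_1$ costs a negligible amount. The binomial series for $|k+t|^{s}$ converges in $C^2[-1,1]$ when $|k|\ge2$. So for every $J$
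$$q_k=\sum_{0\le j<J}q^{(j)}\sgn(k)^{l+j}|k|^{i\beta+\lambda-j}+O(|k|^{i\beta+\lambda-J}).$$
The constants here are at most $C_J\Pi$ times a power of $U$ that does not depend on $J$.

For large $J$, Taylor's formula shows that the remainder, and the term $k=0$, contribute a polynomial in $\vp$ up to any prescribed order. For the other terms we use the classical expansion of harmonic sums \cite{FGD}, which comes from the Mellin transform $\Gamma(z)\zeta_R(\beta z-s)$, with $\zeta_R$ the Riemann zeta function:
$$\sum_{k\ge1}k^se^{-\vp k^\beta}\sim\frac1\beta\Gamma\Bigl(\frac{s+1}\beta\Bigr)\vp^{-(s+1)/\beta}+\sum_{n\ge0}\frac{\zeta_R(-s-n\beta)}{n!}(-\vp)^n,\qquad\vp\downarrow0 .$$
If $s+1=-n\beta$, the two singular terms are replaced by $(C+C'\ln\vp)\vp^n$. After division by $u^\delta$, the terms \eqref{terms} therefore produce $u^{-\kappa}$ with
\begin{align}
\kappa&=j\delta+2\lambda/\beta+\kappa',\qquad l+j\text{ even},\label{out}\\
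\text{or}\qquad\kappa&=\delta+n\beta\delta+2\lambda/\alpha+\kappa',\qquad n\ge i.\label{in}
\end{align}
Logarithms occur only with \eqref{in}. Since $2/\alpha=\delta+2/\beta$, all these exponents lie in $\cK$. This proves \eqref{star}.

For the rate, note that $2/\alpha\ge\min(2\delta,4/\beta)$. So a positive exponent \eqref{out} is at least $\kappa_*$. An exponent \eqref{in} exceeds $\kappa_*$ unless $\lambda=\kappa'=0$ and $n\le1$. If $n=0$, then $q_k$ is constant and the coefficient vanishes, because $1+2\zeta_R(0)=0$. If $n=1$, a logarithm needs $i=1$ and $j=\beta+1$. Then $q^{(j)}$ contains the factor $\binom\beta{\beta+1}=0$. The last assertion of Lemma \ref{LC} gives the rate.

\underline{Ad ii)} By \eqref{far} we may replace $[-T,T]$ by $[-w,w]$. We apply Lemma \ref{LW} with $\tau=0$, $\nu=S^H$ and $d(t)=bS^H|t|^\alpha G(wt,w^\bc|t|^\bc)$. By (F2), $\Phi_{[-1,1],x'}$ is a smooth function of the independent variables $w,w^\alpha,w^\ba,w^\bc$. We take their vanishing as the base point. Taylor's formula gives $F_u(x)=\Pi(1+O(U^{-c}))$ and \eqref{star}, as in Step 2. Reflection of time shows that this smooth function is even in its first variable. Since $4/\alpha>2$, the rate follows.

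\underline{Ad iii)} Here $\ell=\ln U$, $\Theta=\ell^{2/\beta}$, $\vp=u^{1-\alpha/\beta}$, and negligible means $O(U^{-N}\psi_u)$ for every $N$. Put
$$\chi(t)=u(\bar X(t/v)-u),\qquad f(t)=b|t|^\beta G(t/v,|t/v|^\bc),\qquad\zeta=\chi-f .$$
Then $X(t/v)>u$ if and only if $\zeta(t)>0$. Call a path \emph{good} if it has no exceedance for $|t|>\Theta$ and
\begin{equation}\label{good}
|\chi(s)-\chi(t)|\le\ell^2\vp\max(|s-t|,e^{-\ell^2})^H,\qquad|s|,|t|\le\Theta .
\end{equation}
Paths that exceed $u$ but are not good have negligible probability. To see this, use \eqref{far} and write
$$\chi(t)=\chi(0)-(u^2+\chi(0))(1-\rho(t/v,0))+\chi_0(t),$$
where $\chi_0$ is independent of $\chi(0)$ and $\EE(\chi_0(s)-\chi_0(t))^2\le C\vp^2|s-t|^\alpha$. The density of $\chi(0)$ is at most $\psi_ue^{-z}$. For $\chi(0)\in[-1,\ell^2]$ the middle term has increments $O(\vp^2\Theta^H|s-t|^H)$. So \eqref{good} fails with conditional probability at most $e^{-c\ell^2}$, by the Dudley and Borell--TIS inequalities. For $\chi(0)=z<-1$, an exceedance in $[-\Theta,\Theta]$ has conditional probability at most $\exp(-cz^2\vp^{-2}\Theta^{-\alpha})$.

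Let $\be$ be a vector of negative powers of $u$, whose entries we treat as independent variables. A function of $\be$, which may also depend on $U$ and on integration variables, is \emph{tame} if it is $C^\infty$ on a ball of radius $U^{-c}$ containing the actual values, and each derivative is bounded by a power of $\ell$. Tame functions are approximable on scale $1$, without logarithms. So are their integrals over $u$-independent sets of volume $\ell^C$. By Lemma \ref{LC} it suffices to write $\pk{L^*>x}/\psi_u$ in this way. Then $\cK$ is generated by $2$ and the exponents of the entries of $\be$. The leading terms are those of \cite[Theorem 3.1]{DHPM}; for $\eta>0$ the probability is constant on each $[j\eta,(j+1)\eta)$, so jump points need no separate argument.

\emph{Case $x=\eta=0$.} If $\beta\le H$, an exceedance of a good path forces $\chi(0)>-e^{-c\ell^2}$. So the probability is $\Psi(u)$ up to a negligible error.

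If $\beta>H$, put $\omega=u^{-1/(\beta-H)}$, $w=\ell^{3/(\beta-H)}\omega$ and $\be=(u\omega^H,\omega,\omega^\alpha,\omega^\ba,\omega^\bc)$. An exceedance of a good path of $X$ outside $[-w,w]$ forces $X(0)>u$. So we need only treat $\pk{X(0)\le u<\sup_{[-w,w]}X}$. Use \eqref{reg} with $\tau=0$, $\nu=uw^H$ and $d(t)=b\ell^3|t|^\beta G(wt,w^\bc|t|^\bc)$. The conditional probability is $\pk{\sup\xi>0}-\pk{\xi(0)>0}$. It is at most $e^{-cy^2}$ for $|y|\ge\ell^4$. For the other $y$ it is tame by Theorem \ref{T5}, and so is $q(y)$.

In the other cases we put
$$\omega=\vp^{1/(1-H)},\qquad\be=\bigl(u^{-2},\ \vp,\ \omega^H,\ (v\vp)^{-1},\ v^{-\ba},\ v^{-\bc},\ (\omega/v)^\ba\bigr).$$
Note that $\omega=\vp\omega^H$ and $1/v$ are products of entries of $\be$. The covariance of $\chi$ is $u^2-\vp^2V(s,t)$, where $V(s,t)=|t-s|^\alpha A(s/v,t/v,v^{-\ba}|t-s|^\ba)$. The $N(-u^2,u^2+\varsigma)$ density at $z$ equals
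\begin{equation}\label{dens}
\psi_u\,(1+u^{-2}\varsigma)^{-1/2}\exp\Bigl(-\frac{2z-\varsigma+u^{-2}z^2}{2(1+u^{-2}\varsigma)}\Bigr).
\end{equation}
This is $\psi_u$ times a tame function if $\varsigma$ is bounded and tame, and $z$ is tame with values in $[-1,2\ell^2]$.

\emph{Case $\eta>0$.} On good paths the values $\zeta(k\eta)$ are ordered by $|k|$, for bounded $k$, and all later values are smaller. For $x<\eta$ the probability is thus $\Psi(u)$, up to a negligible error. Otherwise it is the probability that the maximum, or the minimum, of $\zeta(k\eta)$ and $\zeta(-k\eta)$ is positive, where $k\geq1$ is fixed by $x$.

Put $f_\pm=(f(k\eta)\pm f(-k\eta))/2$. Both $f_+$ and $f_-/\vp$ are tame, since $f_-$ is $1/v$ times a tame function. The variables $\Sigma=(\chi(k\eta)+\chi(-k\eta))/2$ and $\Delta=(\chi(k\eta)-\chi(-k\eta))/(2\vp)$ are independent. The density $p_\Sigma$ has the form \eqref{dens}, and $\Delta$ is centered with variance $V(k\eta,-k\eta)/2$. Up to a negligible error, the probability is
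$$\int_{-\ell^2}^{\ell^2}\int_0^{\ell^2}p_\Delta(f_-/\vp+y)\,p_\Sigma(f_+\mp\vp|y|+z)\,dz\,dy ,$$
and the integrand is $\psi_u$ times a tame function.

\emph{Case $\eta=0$, $x>0$.} Let $S=\ell^{3/(1-H)}$, $w=S\omega$ and $r=w/4$. On good paths the following holds:
\begin{itemize}
\item[(M)] $\zeta(t)<\zeta(s)$ whenever $s,t\in[-\Theta,\Theta]$ lie on the same side of $0$, $|t|\ge|s|+r$, and $[|s|,|t|]$ meets $[x/3,2x/3]$.
\end{itemize}
Indeed $f(t)-f(s)\ge c\min(|t-s|,1)$, while $\ell^2\vp r^{H-1}=C/\ell$ and $\ell^2\vp\Theta^H\to0$.

Let $J=\{\tau:|\tau-x/2|\le\ell^3\vp\}$. For $\tau\in J$ put $\tau_1=\tau$, $\tau_2=\tau-x$ and
$$E_\tau=\{\zeta(\tau_1)>\zeta(\tau_2),\ \zeta(\tau_1+r)\le\zeta(\tau_2+r)\}.$$
On good paths $\zeta(\tau)-\zeta(\tau-x)$ decreases along steps of length $r$. It is positive near the left end of $J$ and negative near the right end. Hence $\int_J\ind{E_\tau}d\tau=r$.

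Let $L_\tau$ be the time that $\zeta$ is positive in the two windows $[\tau_i-w,\tau_i+w]$. We claim that, on good paths in $E_\tau$, $L^*>x$ if and only if $L_\tau>2w$. Put $\phi_1(p)=\zeta(\tau_1+p)$ and $\phi_2(p)=\zeta(\tau_2-p)$ for $p\ge-|\tau_i|$. Then
$$L^*-x=\sum_{i=1}^2\bigl(\Leb\{p>0:\phi_i(p)>0\}-\Leb\{p<0:\phi_i(p)\le0\}\bigr),$$
and $L_\tau-2w$ is the same sum restricted to $|p|\le w$. By (M) and $E_\tau$, $\phi_i(p)<\phi_j(p')$ for all $i,j$ whenever $p\ge2r$ and $p'\le-2r$. Suppose that $\phi_i(p)>0$ for some $p>w$. Then $\phi_i>0$ up to $w-r$, and the other function is positive up to $-2r$. So both sums are at least $w-3r>0$. Symmetrically, both are negative if $\phi_i(p)\le0$ for some $p<-w$. If neither happens, the sums are equal. This proves the claim. Up to a negligible error,
\begin{equation}\label{rice}
\pk{L^*>x}=\frac1r\int_J\pk{E_\tau,\ L_\tau>2w}d\tau .
\end{equation}

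Write $\tau=x/2+\vp s$, $\nu=\vp w^H$, and $\xi_i(t)=\zeta(\tau_i+wt)/\nu$ for $|t|\le1$. We regard $(\xi_1,\xi_2)$ as one process on $[-1,1]\cup[2,4]$. With independent standard normal $N_1,N_2$, we condition on
$$y_1=\tfrac12(\xi_1(0)+\xi_2(0))+N_1,\qquad y_2=\tfrac12(\xi_1(0)-\xi_2(0))+N_2 .$$
Put $f_\pm=(f(\tau_1)\pm f(\tau_2))/2$. Both $f_+$ and $f_-/\vp$ are tame, because $f_-$ vanishes when $\vp s=1/v=0$. The variables $\Sigma=f_++\nu y_1$ and $\Delta=f_-/\vp+w^Hy_2$ are independent. The first has density \eqref{dens} with $\varsigma=\nu^2-\vp^2V(\tau_1,\tau_2)/2$. The second is centered with variance $V(\tau_1,\tau_2)/2+w^\alpha$.

We have $\xi_{1,2}=y_1\pm y_2+\tilde\xi_{1,2}$, where $\tilde\xi_{1,2}=\iota_{1,2}-(N_1\pm N_2)$ and $\iota_i(t)=\xi_i(t)-\xi_i(0)$. The mean of $\iota_i$ is tame, since $w/\nu=S^{1-H}$. Put $\gamma_i(s',t)=w^{-\alpha}V(\tau_i+ws',\tau_i+wt)$. For $j\ne i$,
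\begin{align*}
\operatorname{Cov}(\iota_i(s'),\iota_i(t))&=\gamma_i(s',0)+\gamma_i(t,0)-\gamma_i(s',t),\\
\operatorname{Cov}(\iota_1(s'),\iota_2(t))&=-w^{2-\alpha}\int_0^{s'}\!\!\int_0^t\partial_1\partial_2V(\tau_1+wp,\tau_2+wp')\,dp'\,dp,\\
\operatorname{Cov}(\iota_i(t),\chi(\tau_i)/\vp)&=-w^H\gamma_i(t,0),\\
\operatorname{Cov}(\iota_i(t),\chi(\tau_j)/\vp)&=-w^{1-H}\int_0^t\partial_1V(\tau_i+wp,\tau_j)\,dp .
\end{align*}
By (F2) these are tame in the norms of Section 5, since $w^{1-H}=S^{1-H}\vp$. The last three vanish at $\be=0$. By Gaussian regression, the conditional mean and covariance of $\tilde\xi$ are tame when $|\Sigma|,|\Delta|\le\ell^C$, and that mean is $O(\ell^3)$. At $\be=0$ the covariance is that of two independent copies of $\sqrt2(N_1+B_\alpha)$, so (F3) applies.

On good paths with $|N_i|\le\ell$ we have $\tilde\xi=O(\ell^3)$. So, at negligible cost, we restrict the event in \eqref{rice} to $|y_2|\le\ell^4$ and $y_1\ge-\ell^5$. By the tail of $\Sigma$ we also restrict it to $z:=\nu(y_1-\ell^5)\le\ell^2$. For $|y_1|\le\ell^5$ the conditional probability is tame by Theorem \ref{T5}, and $d\Sigma=\nu\,dy_1$. For $z\in[0,\ell^2]$, both $\xi_i$ are positive with conditional probability $1-O(e^{-\ell^2})$. Only $E_\tau$ then matters. Its conditional probability is tame by the last assertion of Theorem \ref{T5}, applied to $\xi-y_1$, and $d\Sigma=dz$. Finally, $r^{-1}d\tau\,d\Delta=4S^{H-1}ds\,dy_2$.

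So \eqref{rice} is $\psi_u$ times a sum of two integrals of tame functions. All bounds are locally uniform in $x>0$, and $x$ enters as a smooth parameter. This gives the last assertion of iii). \QED

\pf{Corollary \ref{K}}
By Theorem \ref{T3} iii), it suffices to expand $\EE\phi(L^*)=\int\phi'(x)\pk{L^*>x}dx$ for smooth $\phi$ with $\phi(0)=0$ and $\phi'$ compactly supported in $(0,\infty)$. The hypothesis makes $u^{-2}$, $1/v$ and $v^{-\bc}$ all $o(\vp^2)$.

Condition on $\chi(0)=z$, whose density is $\Psi(u)e^{-z}(1+O((1+z^2)u^{-2}))$. Put $t_z=(\max(z,0)/b)^{1/\beta}$ and $t_z'=dt_z/dz$. On good paths $\phi(L^*)=\phi(2t_z)$, unless $z$ lies in a fixed compact subset of $(0,\infty)$. For such $z$ and $t$ near $\pm t_z$, $\zeta(t)$ is normal with mean $z-b|t|^\beta-\vp^2|t|^\alpha+o(\vp^2)$ and variance $2\vp^2(|t|^\alpha+o(1))$. These estimates also hold for the derivatives in $t$.

We integrate $\pk{\zeta(t)>0\mid z}$ over $t$ by solving $\text{mean}+\sqrt{\text{variance}}\,N_1=0$ to second order in $\vp$. This gives
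$$\EE(L^*-2t_z\mid z)=2\vp^2(\partial_z-1)(t_z^\alpha t_z')+o(\vp^2).$$
By \eqref{good}, on good paths $L^*-2t_z=t_z'(\zeta(t_z)+\zeta(-t_z))+o(\vp)=O(\ell^2\vp)$. So its conditional second moment is $2(4-2^\alpha)\vp^2t_z^\alpha t_z'^2+o(\vp^2)$. By Taylor's formula and an integration by parts, the coefficient of $\vp^2$ in $\EE\phi(L^*)/\Psi(u)$ is
$$-\int\phi''(2t_z)(2t_z)^\alpha t_z'^2e^{-z}dz=\frac12\int\phi'(x)\frac d{dx}\Bigl(\frac{x^\alpha e^{-b(x/2)^\beta}}{b\beta(x/2)^{\beta-1}}\Bigr)dx .$$
Computing the derivative gives the claim. \QED

\section{Appendix}
Let $D$ be a compact subinterval of $[-1,1]$, or let $D=[-1,1]\cup[2,4]$. For a finitely supported real measure $\mu$ on $D$, put
$$|\mu|^2=\int_\R|\hat\mu(\omega)|^2(1+|\omega|)^{-1-\alpha}d\omega .$$
For a function $m$ and a kernel $K$ on $D$, put $\|m\|=\sup|\mu(m)|/|\mu|$ and $\|K\|=\sup|K(\mu,\mu')|/(|\mu||\mu'|)$. These norms define Banach spaces. We have $\|m\otimes m'\|\le\|m\|\|m'\|$ and $|\delta_s-\delta_t|\le C|s-t|^H$. We need four further facts.

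\smallskip
(F1) \emph{$\|m\|^2\le C\int|\hat m|^2(1+|\omega|)^{1+\alpha}d\omega$ for any compactly supported continuous extension of $m$. In particular $\|m\|\le C\|m\|_{C^2}$.} This is the Cauchy--Schwarz inequality.

\smallskip
(F2) \emph{For smooth $g$ and $\beta>H$, the norms of $g(s,t)$, $|t-s|^\alpha g(s,t,|t-s|^\ba)$ and $|t|^\beta g(t,|t|^\bc)$ are at most $C\|g\|_{C^k}$, for some $k$. Hence they depend smoothly on parameters when $g$ does.}

Indeed, $|e^{i\lambda\cdot}\mu|\le(1+|\lambda|)^{3/2}|\mu|$. So by Fourier inversion, multiplication by a $C^6$ function is bounded on functions, kernels and measures. A smooth cut-off of $|t|^\lambda$ has Fourier transform $O((1+|\omega|)^{-1-\lambda})$. So $|t-s|^\lambda$ has finite norm for $\lambda\ge\alpha$, and $|t|^\lambda$ has finite norm for $\lambda>H$. Now expand $g$ in its last group of variables until the remainder is $C^6$.

\smallskip
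(F3) \emph{The kernel $K_0(s,t)=1+|s|^\alpha+|t|^\alpha-|t-s|^\alpha$ on $[-1,1]$ satisfies $K_0(\mu,\mu)\ge c|\mu|^2$. The same holds for two independent copies on $[-1,1]\cup[2,4]$.}

With $\mu'=\mu-\mu(\R)\delta_0$ we have $K_0(\mu,\mu)=\mu(\R)^2+c_\alpha\int|\hat\mu'|^2|\omega|^{-1-\alpha}d\omega$. The triangle inequality gives both claims.

\smallskip
Let $\cG(\Lambda,n)$ be the set of pairs $(m,K)$ with $K$ symmetric, $\|m\|\le n$ and $\Lambda^{-1}|\mu|^2\le K(\mu,\mu)\le\Lambda|\mu|^2$. Let $\xi$ be the continuous Gaussian process with mean $m$ and covariance $K$.

\smallskip
(F4) \emph{Let $\psi\in C_c^\infty$ and $h\le1$, let the points $t_i$ be at least $h$ apart, and put $\psi_i=h^H\psi((\cdot-t_i)/h)$. Then in law $\xi=\xi'+\varkappa\sum Z_i\psi_i$, where the $Z_i$ are standard normal, independent of each other and of the Gaussian process $\xi'$. Here $\varkappa>0$ depends only on $\psi,\alpha,\Lambda$. Two such families can be split off together.}

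Indeed, for $f=\sum c_i\psi_i$, (F1) gives $\|f\|^2\le Ch^{-1-\alpha}(\|f\|_2^2+h^4\|f''\|_2^2)\le C\sum c_i^2$. By duality $\sum\mu(\psi_i)^2\le C|\mu|^2$. So $K-\varkappa^2\sum\psi_i\otimes\psi_i$ is a covariance for small $\varkappa$.

\begin{theo}\label{T5}
Let $L(\xi)=\Leb\{t\in D:\xi(t)>0\}$ and $x\ge0$. Let $E$ be an event determined by the values of $\xi$ at the points that cut each component of $D$ into eight equal parts. Put $p(m,K)=\pk{E,L(\xi)>x}$ and $\bar p(m,K)=\pk{L(\xi)>x}$. Then $p$ is $C^\infty$ near $\cG(\Lambda,n)$, and on this set, for $n\ge2$,
\begin{equation}\label{dp}
\|\partial^kp\|\le C_kn^{Ck}(\bar p+e^{-n}).
\end{equation}
The constant $C$ depends only on $\alpha$, and $C_k$ only on $k,\alpha,\Lambda$. The same holds, with $\bar p=p$, for the probability $p$ of any event determined by the values of $\xi$ at $n$ fixed points.
\end{theo}

\pf{Theorem \ref{T5}}
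We may assume that $n$ is large. Put $\lambda=n^2$ and $R=\lceil\lambda^{2/H}\rceil$. We construct $p_n$ such that $|p-p_n|\le Ce^{-n}$ on $\cG(2\Lambda,2n)$. Call a function $\xi$ \emph{regular} if
$$|\xi(s)-\xi(t)|\le\lambda\max(|s-t|,e^{-n^2})^H\qquad\text{for all }s,t\in D .$$
By the Dudley and Borell--TIS inequalities, $\xi$ and each $\xi'$ from (F4) are regular with probability at least $1-e^{-cn^2}$. Fix a smooth $\psi$ with $0\le\psi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\emph{Step 1: bisection.} The cells of level $j$ are obtained by cutting each component of $D$ into $2^j$ equal intervals. For a cell $[s,t]$ of length $h$, put
$$\Sigma=\frac{\xi(s)+\xi(t)}{2h^H},\qquad\Delta=\frac{\xi(t)-\xi(s)}{2h^H}.$$
The cell is \emph{low} if $|\Sigma|\le\lambda$. It is \emph{crossing} if $|\Sigma|\le1$ and $|\Delta|\ge2$. Let $j_*\le Cn$ be the first level $j\ge3$ with $h^H\le e^{-2n}$.

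Start with all cells of level $3$ open. At level $j$, read $\xi$ at the endpoints of the open cells. If $j=j_*$, close them all. If $j<j_*$, close those that are not low. If more than $R^5$ remain open, \emph{interrupt} the run. Otherwise bisect the open cells and continue. There are never more than $2R^5$ open cells. Let $L_0$ be the total length of the closed cells with $\Sigma>0$.

A regular $\xi$ has constant sign on each cell closed before level $j_*$. So if the run is not interrupted, then $L(\xi-\delta')\le L_0\le L(\xi+\delta')$, where $\delta'=\lambda e^{-2n}$. Constants have Cameron--Martin norm $O(1)$, so $\pk{L(\xi-\delta')\le x<L(\xi+\delta')}\le C\delta'$. On such runs we output $\ind{L_0>x}$.

\emph{Step 2: many low cells force many crossing cells.} We show the following. With probability $1-O(e^{-cn^2})$, every level $j<j_*$ with more than $R^5$ low cells has at least $R^3$ crossing cells.

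Fix a level with more than $R^5$ cells, and number them from left to right. Fix a residue class modulo $R$, with midpoints $t_i$. Apply (F4) to $\psi$ at scale $Rh/3$ and to $2t\psi(t)$ at scale $h$. Given $\xi'$, the cells of the class are independent, and
$$\Sigma_i=\Sigma_i'+\varkappa(R/3)^HZ_i,\qquad\Delta_i=\Delta_i'+\varkappa\tilde Z_i .$$
Let $\pi_i$ be the conditional probability that cell $i$ is low and $|Z_i|\le\lambda$. Lowness confines $Z_i$ to an interval of length at most $C/\lambda$. If $\pi_i>0$, the normal density varies by a bounded factor on that interval. Also $|\Delta_i|\ge2$ has conditional probability at least $\Psi(2/\varkappa)$. Hence cell $i$ is crossing with conditional probability at least $c\pi_i/\lambda$.

We now use Chernoff's bound. If $\sum\pi_i\le R^4/2$, then with probability $1-e^{-cR}$ at most $R^4$ cells of the class are low with $|Z_i|\le\lambda$. If $\sum\pi_i>R^4/2$, then with probability $1-e^{-cR}$ at least $R^3$ are crossing. All $|Z_i|\le\lambda$ with probability $1-e^{-cn^2}$. A union bound over classes and levels proves the assertion.

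A crossing cell contains a zero. So for regular $\xi$, it and all its ancestors are low. Let $\Omega_j$ be the event that the run is interrupted at level $j$ with at least $R^3$ open crossing cells. We have shown that interruptions outside $\bigcup_j\Omega_j$ have probability $O(e^{-cn^2})$. On them we output $0$.

\emph{Step 3: the conditional characteristic function.} Let $\mathcal F_j$ be generated by the values of $\xi$ at the endpoints of all cells of level $j$. It contains $E$ and $\Omega_j$. Let $hY$ be the time that $\xi$ is positive in the open cells, and let $\hat Y(\omega)=\EE(e^{i\omega Y}\mid\mathcal F_j)$. We show that
\begin{equation}\label{cf}
\EE\bigl(|\hat Y(\omega)|;\Omega_j\bigr)\le Ce^{-cn^2},\qquad R\le\omega\le e^{4n}.
\end{equation}
Apply (F4) to $\psi$ at scale $h'=h/(4\omega)$ with $t_i=ih'$. Keep only the $\psi_i$ whose support lies in a single cell of level $j$. Then $\xi'$ determines $\mathcal F_j$. Given $\xi'$, the contributions $Y_I$ of different cells $I$ to $Y$ are independent.

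Let $\xi'$ be regular and let $I$ be crossing. Then $\xi'$ has a zero $t_0\in I$, at distance at least $h\lambda^{-1/H}\ge h/\sqrt R$ from the endpoints. So the $\psi_i$ with $t_i$ nearest to $t_0$ has been kept. For $|t-t_0|\le h'/R$ we have $\psi_i(t)=h'^H$ and $|\xi'(t)|\le h'^H$.

Condition also on all $Z_{i'}$ with $i'\ne i$. With probability at least $c$, those with $|i'-i|\le2$ lie in $[-1,1]$. In that case $\omega Y_I$ is a non-decreasing function of $Z_i$, and its range has length at most $4\omega h'/h=1$. Its values for $Z_i\ge C$ exceed those for $Z_i\le-C$ by at least $1/(2R)$. Writing $|\EE e^{i\omega Y_I}|^2$ as the mean cosine of the difference of two independent copies, we get
$$|\EE(e^{i\omega Y_I}\mid\xi')|\le1-c/R^2 .$$
The product over $R^3$ crossing cells is at most $e^{-cR}$, which proves \eqref{cf}.

\emph{Step 4: sampling.} On $\Omega_j$, and for regular $\xi$, we have $L(\xi)>x$ if and only if $Y>y$, where $y=(x-L_0)/h$ is $\mathcal F_j$-measurable. Put
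$$Q_W(s)=\frac12+\frac1\pi\int_0^W\frac{\sin\omega s}\omega\,d\omega,\qquad\text{so that}\quad|Q_W(s)-\ind{s>0}|\le C\min\Bigl(1,\frac1{W|s|}\Bigr).$$
Esseen's concentration inequality \cite[Chapter III]{Pet} states that
$$\pk{|Y-y|\le r\mid\mathcal F_j}\le Cr\int_0^{1/r}|\hat Y(\omega)|d\omega .$$
Take $r=e^{-2n}$ and $W=e^{4n}$, and use \eqref{cf}. On $E\cap\Omega_j$ we may then replace $\ind{Y>y}$ first by $Q_W(Y-y)$ and then by $Q_R(Y-y)$. The expectation changes by $O(Re^{-2n})$.

Now read $\xi$ at the points of an independent Poisson process of intensity $R^7/h$ on the open cells. Let $P$ be the number of points, and $P_+$ the number at which $\xi>0$. Since $\EE((1+i\omega R^{-7})^{P_+}\mid\xi)=e^{i\omega Y}$, the variable
$$\hat Q=\frac12+\frac1\pi\int_0^R\operatorname{Im}\bigl[e^{-i\omega y}(1+i\omega R^{-7})^{P_+}\bigr]\frac{d\omega}\omega$$
has conditional mean $Q_R(Y-y)$. Moreover $|\hat Q|\le C+PR^{-6}\exp(P/(2R^{12}))$, and $P$ has conditional mean at most $2R^{12}$. We output $\hat Q$ if $P\le10R^{12}$. Otherwise we read nothing and output $0$. This changes the mean by $O(e^{-cR})$.

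Let $p_n$ be the expectation of $\ind E$ times the output. Then $|p-p_n|\le Ce^{-n}$. The procedure does not depend on $(m,K)$. Both the number of readings and the size of the output are at most $q=R^{13}$.

\emph{Step 5: $p_n$ is analytic.} Fix the Poisson points, and add dummy readings so that exactly $q$ distinct points are read. The vector $\mathbf y\in\R^q$ of readings determines the vector $\mathbf t(\mathbf y)$ of points read, which takes finitely many values. So the density of $\mathbf y$ is $g_{\mathbf t(\mathbf y)}(\mathbf y;m,K)$, where $g_{\mathbf t}$ is the density of $\xi(\mathbf t)$.

Add to $(m,K)$ a complex perturbation of norm at most $c/q$. In coordinates in which $\xi(\mathbf t)$ is standard normal, the mean and the covariance change by at most $1/(100q)$ in Euclidean and operator norm. The formula for the normal density then shows that the modulus of the perturbed $g_{\mathbf t}$ is at most
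$$C\,g_{\mathbf t}\bigl(\mathbf y;m,(1-1/(20q))^{-1}K\bigr).$$
With $\mathbf t=\mathbf t(\mathbf y)$ this is $C$ times a probability density, namely that of the readings under another covariance. Hence $p_n$ extends holomorphically to the complex ball of radius $c/q$, where it is bounded by $Cq$.

\emph{Step 6: conclusion.} We first show that
\begin{equation}\label{dbl}
\bar p(m',K')\le C(\bar p(m,K)+e^{-n})
\end{equation}
when the two pairs are at distance at most $R^{-2}$. Take the first level with $h\le1/R$. Let $L'$ be the total length of the cells with $\xi>-1/\lambda$ at the left endpoint. For regular $\xi$ we have $L(\xi)\le L'\le L(\xi+2/\lambda)$. The variable $L'$ depends on $O(R)$ fixed points. On these, the likelihood ratio of the two laws is bounded outside an event of probability $e^{-cR}$. The Cameron--Martin density of the shift by $2/\lambda$ is bounded outside an event of probability $e^{-c\lambda^2}$. This proves \eqref{dbl}.

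Put $r_n=R^{-14}$. Suppose that $f$ is holomorphic and bounded by a fixed power of $n$ in the disc of radius $4r_n$. On $[-r_n,r_n]$ it is within $Ce^{-n}$ of its Taylor polynomial of degree $n$. Markov's inequality for polynomials gives
$$|f^{(k)}(0)|\le C_k(n^2/r_n)^k\Bigl(\sup_{[-r_n,r_n]}|f|+e^{-n}\Bigr).$$
Apply this along real lines in unit directions, and polarize. By \eqref{dbl}, $p_n$ satisfies \eqref{dp}. For $n'\ge n$ we get $\|\partial^k(p_{n'+1}-p_{n'})\|\le C_kn'^{Ck}e^{-n'}$, uniformly near $\cG(\Lambda,n)$. Summing over $n'$ proves that $p$ is $C^\infty$ and satisfies \eqref{dp}.

For an event determined by $n$ fixed points, Step 5 applies to $p$ itself, and \eqref{dbl} follows from the likelihood ratio alone. \QED

\medskip
We now apply Theorem \ref{T5} to a process $X$ as in Section 2 or 3, on a short interval $\tau+w[-1,1]$ where \eqref{rho} holds. Put
$$\xi(t)=w^{-H}\bigl(\bar X(\tau+wt)-u(1+\theta(\tau+wt))\bigr),$$
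so that $\xi(t)>0$ if and only if $X(\tau+wt)>u$. Further, put
\begin{gather*}
\bar u=u(1+\theta(\tau)),\qquad\nu=\bar uw^H,\qquad d(t)=uw^{-H}(\theta(\tau+wt)-\theta(\tau)),\\
\gamma(s,t)=|t-s|^\alpha A(\tau+ws,\tau+wt,w^\ba|t-s|^\ba),\qquad\gamma_t=\gamma(t,0).
\end{gather*}
We condition on $y=\xi(0)+N_1$, with $N_1$ an independent standard normal variable. The added noise keeps the conditional variance at $0$ positive. The density of $y$ is $\psi_{\bar u}q(y)$, and given $y$ the process $\xi$ has mean $m_y$ and covariance $K$, where
\begin{equation}\label{reg}
\begin{aligned}
q(y)&=\frac\nu{\sqrt{1+w^\alpha}}\exp\Bigl(\frac{\nu^2-2\nu y-w^\alpha y^2}{2(1+w^\alpha)}\Bigr),\\
m_y(t)&=\frac{(1-w^\alpha\gamma_t)y-\nu(1+\gamma_t)}{1+w^\alpha}-d(t),\\
K(s,t)&=\frac{1+\gamma_s+\gamma_t-w^\alpha\gamma_s\gamma_t}{1+w^\alpha}-\gamma(s,t).
\end{aligned}
\end{equation}
We regard the entries of $\bz=(\nu,\tau,\bw,d)$, where $\bw=(w,w^\alpha,w^\ba)$, as independent variables. By (F2), $(m_y,K)$ is a smooth function of $\bz$. By (F3), $K(\mu,\mu)\asymp|\mu|^2$ for small $\bw$.

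\begin{lem}\label{LW}
Let $S_0$ be large, $S\in[S_0,4S_0]$, $v=u^{2/\alpha}$ and $w=S/v$, and let $I\subset[-1,1]$ be an interval. If $\eta>0$, let $\tau\in(\eta/v)\Z$. On the set where $\bw$ is small, $\nu\asymp S_0^H$ and $\|d\|\le CS_0^H$, there is a smooth function $\Phi_{I,x}(\bz)\ge0$ such that
$$\pk{L^*_{\eta,u}(\tau+wI)>x}=\psi_{\bar u}\bigl(\Phi_{I,x}(\bz)+r(x)\bigr),$$
where $r$ is non-increasing with $0\le r\le Ce^{-S_0^\alpha}$, and
\begin{equation}\label{dphi}
\|\partial^k\Phi_{I,x}\|\le C_kS_0^{Ck}\bigl(\Phi_{I,x}+e^{-S_0^\alpha}\bigr).
\end{equation}
The function $\Phi$ increases with $I$ and decreases in $x$. For $\eta=0$ it depends on $(S,x)$ only through $x/S$.
\end{lem}

\pf{Lemma \ref{LW}}
Let $p(m_y,K)$ be the conditional probability of the event. Define $\Phi$ as the integral of $q(y)p(m_y,K)$ over $|y|\le C_1S_0^H$, with $C_1$ large. To the right of this range, $q$ integrates to $O(e^{-S_0^\alpha})$. To the left we have $m_y\le y/4$, so $p\le e^{-cy^2}$ by the Borell--TIS inequality, and the same bound holds.

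Inside the range, $q\le e^{CS_0^\alpha}$ and $\|\partial^kq\|\le C_kS_0^{Ck}q$. The derivatives of $(m_y,K)$ are $O(S_0^C)$. Now \eqref{dphi} follows from Theorem \ref{T5} with $n=\lceil C_2S_0^2\rceil$ and $C_2$ large. For $\eta>0$ we use its last assertion. \QED

\medskip
The last lemma is a version of Campanato's argument on local polynomial approximation.

\begin{lem}\label{LC}
Let $\cK\subset[0,\infty)$ be locally finite and let $U_0\ge1$. Let $f$ map $[U_0,\infty)$ into a Banach space, with $\|f\|\le\Pi$. Suppose that $f$ is approximable on scale $\Pi$ on $[U,4U]$ for every $U\ge U_0$. Then there are $f_\kappa,\tilde f_\kappa$ such that for every $N$
$$\Bigl\|f(u)-\sum_{\kappa\le N}(f_\kappa+\tilde f_\kappa\ln u)u^{-\kappa}\Bigr\|\le C_N'\Pi\,(U_0/u)^N,\qquad u\ge U_0 .$$
The constant $C_N'$ depends only on $\cK$, $N$ and the constants in the hypothesis. A coefficient that vanishes in all the approximants also vanishes in the expansion.
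\end{lem}

\pf{Lemma \ref{LC}}
Increasing $N$ slightly, we may assume $N\notin\cK$. Let $P_i$ be the approximant for $U_i=2^iU_0$. Then $P_0=O(\Pi)$ on $[U_0,4U_0]$, and $D_i=P_{i+1}-P_i=O(\Pi U_i^{-N})$ on $[2U_i,4U_i]$. By interpolation at finitely many points, the same bounds hold for their coefficients in the basis $(u/U_i)^{-\kappa}\ln^j(u/U_i)$, $j=0,1$.

Let $u\in[U_n,2U_n]$. The terms with $\kappa<N$ in the $D_i$ with $i\ge n$ sum geometrically to $O(\Pi u^{-N})$. So do the terms with $\kappa>N$ in the $D_i$ with $i<n$. The terms with $\kappa>N$ in $P_0$ are $O(\Pi(U_0/u)^N)$. Hence the terms with $\kappa<N$ in $P_0+\sum_{i\ge0}D_i$ give the required sum. Its coefficients do not depend on $N$, by uniqueness of asymptotic expansions. \QED

\end{document}
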